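\documentclass{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{booktabs}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\size}[1]{|#1|}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\autb}{\mathcal{B}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\col}{\Omega}
\newcommand{\cost}{\mathrm{Cst}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\delaygame}[1]{\Gamma\!_{f}(#1)}
\newcommand{\exptime}{\mathbf{EXPTIME}}

\title{Games with Costs and Delays: Removing the Costs First}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zimmermann's theorem on delay games specified by parity automata with costs: exponential constant lookahead suffices and cannot be avoided, and deciding the winner is EXPTIME-complete. The known proofs carry the costs through the removal of the delay and then appeal to the theory of games with costs. We remove the costs first. The delaying player gets one extra output bit, which lets her abandon all open requests finitely often, and a fixed rule tells her how to set it, whatever the lookahead. What remains is an ordinary parity automaton of quadratic size. The only external facts needed for the upper bounds are the positional determinacy of parity games and a classical algorithm for solving them.
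\end{abstract}

\section{Introduction}
\label{sec_intro}

In the games of Büchi and Landweber~\cite{BL69}, two players build an infinite word in strict alternation and a finite automaton decides who wins. This paper is about two changes to that setting: the second player may see some of her opponent's moves in advance, and she has to answer requests with bounded cost.

\paragraph*{Delay Games}
Games with lookahead go back to Hosch and Landweber~\cite{HL72}. Holtmann, Kaiser, and Thomas~\cite{HKT12} proved that constant lookahead suffices for $\omega$-regular conditions. For deterministic parity automata, Klein and Zimmermann~\cite{KZ16} obtained tight exponential bounds on the lookahead and $\exptime$-completeness, with lower bounds that hold for safety automata. Both papers use a delay-free game in which input words are replaced by their effect on the automaton.

\paragraph*{Parity Games with Costs}
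The parity condition with costs, due to Fijalkow and Zimmermann~\cite{FZ14}, generalizes the parity condition and the finitary parity condition~\cite{CHH09}. On finite arenas, such games can be solved via a sequence of ordinary parity games~\cite{FZ14} and, as shown by Mogavero, Murano, and Sorrentino~\cite{MMS15}, via a single one.

\paragraph*{Delay Games with Costs}
Zimmermann~\cite{Zim17} proved that the bounds of~\cite{KZ16} remain valid for parity automata with costs. His proof assigns types to finite runs and shows that acceptance survives the replacement of infixes by infixes of the same type and of bounded length. A pumping argument on strategies then bounds the lookahead, two further simulations lead to a delay-free game, and that game is encoded as an arena with costs and solved using~\cite{FZ14}. Borel determinacy connects the statements about the two players.

The most streamlined treatment we know is the later framework of Winter and Zimmermann~\cite{Zim17b,WZ20}, which removes the delay for every acceptance condition with a suitable aggregation property. For costs, that property is the replacement lemma just mentioned, and the resulting delay-free game still has to be solved as a game with costs.

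\paragraph*{Our Contribution}
We reprove Zimmermann's theorem by taking the two steps in the opposite order. Section~\ref{sec_costs} turns an automaton with costs~$\aut$ into an ordinary parity automaton~$\autb$ that reads one additional bit, meaning ``drop all open requests''. The key observation is that this bit can be computed on the fly from the word alone: \emph{drop whenever the request at some position~$j$ has just been kept waiting for $j+1$ increments}. On an accepting run this happens finitely often, whatever the bound on the costs. The rule refers to no arena and no strategy, so lookahead does not interfere with it.

Section~\ref{sec_constant} then removes the delay, with one short simulation per player. As $\autb$ is a parity automaton, a finite run is summarized by its end points and its largest priority. We need no types, no replacement lemma, no result on games with costs, and no Borel determinacy. Nor do we assume the upper bounds of~\cite{KZ16}. Our bounds on the lookahead and on the cost of a winning strategy imply those stated in~\cite[Theorem~1, Corollaries~2 and~3]{Zim17}. The lower bounds are inherited from safety automata, as they are in~\cite{Zim17}.

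Most ingredients have a history. Without its extra bit, $\autb$ is essentially the automaton used in~\cite{FZ14} for \emph{bounded} parity games with costs, and the cycle argument in Lemma~\ref{lemma_O} comes from there as well. Letting a player forget open requests goes back, as far as we know, to~\cite{MMS15}, and resets triggered by a fixed bound appear in~\cite{WeZ17}. Our growing budgets resemble the spoiling strategies of~\cite{CHH09,FZ14}, which restart with ever larger bounds. The general pattern of winning an $\omega$-regular relaxation and recovering a bound from finite memory is found in~\cite{KPV09,Boj15} and, for delay games with Prompt-LTL conditions, in~\cite{KZ16b}. The game in Section~\ref{sec_constant} is that of~\cite{HKT12,KZ16}, applied to~$\autb$. What we add is Lemma~\ref{lemma_online} and the reversal of the two steps that it makes possible.

\section{Definitions}
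\label{sec_defs}

We write $\nats = \set{0,1,2,\ldots}$, and ``almost all'' means all but finitely many. A tuple of words of equal length is read as one word over the product alphabet.

\subsection{Parity Automata with Costs}

A parity automaton with costs~$\aut = (Q,\Sigma,q_I,\delta,\col,\cost)$ is a complete deterministic finite automaton with a coloring~$\col\colon Q \to \nats$ and a function~$\cost$ that declares each transition to be an increment-transition or an $\varepsilon$-transition.

Let $q_0q_1q_2\cdots$, with $q_0 = q_I$, be the states visited on $w \in \Sigma^\omega$. Position~$j$ has \emph{color}~$\col(q_j)$, and it is an \emph{increment} if $(q_j,w(j),q_{j+1})$ is an increment-transition. A position~$j$ of odd color is a \emph{request}. Its \emph{answer} is the first position~$j' > j$ with a larger even color. The cost-of-response~$\Cor(w,j)$ is the number of increments among $j,\ldots,j'-1$. It is $\infty$ if there is no answer, and $0$ if $j$ is not a request. The \emph{cost} of $w$ is $\limsup_{j \to \infty}\Cor(w,j)$, and $L(\aut)$ is the set of words of finite cost.

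\begin{remark}
\label{rem_parity}
Almost all requests are answered if, and only if, the largest color occurring infinitely often is even.
\end{remark}

\subsection{Delay Games}

Let $L \subseteq (\SigmaI \times \SigmaO)^\omega$, and let $f\colon \nats \to \nats\setminus\set{0}$ be a \emph{delay function}. In round~$i = 0,1,2,\ldots$ of the game~$\delaygame{L}$, Player~$I$ appends $f(i)$ letters to a word~$\alpha$ over $\SigmaI$, and then Player~$O$ appends one letter to a word~$\beta$ over $\SigmaO$. Both see all earlier moves. Player~$O$ wins the play if its \emph{outcome}~$(\alpha,\beta)$ belongs to $L$, and a player wins the game if he or she has a winning strategy. We call $f$ \emph{constant} if $f(i) = 1$ for all $i > 0$. For $L = L(\aut)$, the cost of a strategy of Player~$O$ is the supremum of the costs of its outcomes.

A safety automaton accepts the words whose run visits only accepting states. Turn its rejecting states into sinks of color~$1$ and give all other states color~$2$. With any cost function, this yields an equivalent parity automaton with costs. Hence, the following lower bounds apply to our setting.

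\begin{proposition}[\cite{KZ16}]
\label{prop_lower}
\begin{enumerate}
\item It is $\exptime$-hard to decide, given a deterministic safety automaton~$\aut$, whether Player~$O$ wins $\delaygame{L(\aut)}$ for some~$f$.
\item For every $n > 1$ there is a deterministic safety automaton~$\aut_n$ with $\bigo(n)$ states such that Player~$O$ wins $\delaygame{L(\aut_n)}$ for some constant~$f$, but Player~$I$ wins whenever $f(0) \le 2^n$.
\end{enumerate}
\end{proposition}

\subsection{Parity Games}

A parity game is played on a finite directed graph without dead ends, starting at an initial vertex. Each vertex has a \emph{priority} in $\nats$ and an owner, who picks the successor. Player~$O$ wins a play if the largest priority seen infinitely often is even, and Player~$I$ wins otherwise. A strategy is \emph{positional} if its choices depend only on the current vertex.

\begin{proposition}[\cite{EJ91,Mos91,Zie98}]
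\label{prop_parity}
In every parity game, one of the players has a positional winning strategy. For a game with $N$ vertices and $p$ priorities, this player can be determined in time~$N^{\bigo(p)}$.
\end{proposition}

\section{Removing the Costs}
\label{sec_costs}

From now on, fix a parity automaton with costs~$\aut = (Q,\Sigma,q_I,\delta,\col,\cost)$ over $\Sigma = \SigmaI \times \SigmaO$ with $n$ states and $k$ colors. Let $\bot$ be its smallest color and let $K$ be an even number that is at least as large as every color.

We define a deterministic automaton~$\autb$ over $\Sigma \times \set{0,1}$ that runs $\aut$ and remembers the largest open request. Its set of states is $S = Q \times \col(Q)$ and its initial state is $s_0 = (q_I,\bot)$. Its transitions carry priorities from $C = \col(Q) \cup \set{K+1,K+2,K+3}$. To process a letter~$(a,e)$ in a state~$(q,r)$, put $q' = \delta(q,a)$ and $m = \max\set{r,\col(q)}$ and use the following table.
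\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
case & next state & priority\\
\midrule
$e = 1$ (a \emph{drop}) & $(q',\bot)$ & $K+3$\\
$e = 0$, $m$ is even & $(q',\bot)$ & $K+2$\\
$e = 0$, $m$ is odd, $(q,a,q')$ is an increment-transition & $(q',m)$ & $K+1$\\
$e = 0$, $m$ is odd, $(q,a,q')$ is an $\varepsilon$-transition & $(q',m)$ & $\col(q)$\\
\bottomrule
\end{tabular}
\end{center}
The automaton~$\autb$ accepts $(w,z) \in (\Sigma \times \set{0,1})^\omega$ if the largest priority occurring infinitely often in its run is even.

Every position of $(w,z)$ now has a color (from $\aut$) and a priority (from $\autb$). We split the positions into \emph{phases} by cutting after every position of priority~$K+2$ or $K+3$. Either there are infinitely many phases, or there is a last one, which is infinite.

\begin{remark}
\label{rem_phases}
At every position, $m$ is the largest color seen so far in the current phase, and $m$ is odd unless the phase ends there. This has two consequences.
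\begin{enumerate}
\item If a phase ends with priority~$K+2$, then its last color is even and exceeds all its other colors. So every request in this phase is answered within it.
\item The largest color of an infinite phase is odd. So this phase contains a request without an answer.
\end{enumerate}
\end{remark}

Two lemmas relate $\aut$ and $\autb$, one for each direction.

\begin{lemma}
\label{lemma_online}
One can assign to every $w \in \Sigma^\omega$ a sequence~$z_w \in \set{0,1}^\omega$ such that $z_w(i)$ depends only on $w(0)\cdots w(i)$, and such that $\autb$ accepts $(w,z_w)$ whenever $w \in L(\aut)$.
\end{lemma}

\begin{proof}
Say that a request~$j$ \emph{expires} at position~$i$ if $i$ is the $(j+1)$-st increment among $j,j+1,\ldots$ and $j$ has not been answered up to position~$i$. Let $z_w(i) = 1$ if, and only if, some request expires at $i$. This depends only on $w(0)\cdots w(i)$.

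Let $w \in L(\aut)$. A request~$j$ expires at most once, and only if $\Cor(w,j) > j$. Hence, there are only finitely many drops. If there are infinitely many phases, then priority~$K+2$ occurs infinitely often and $\autb$ accepts. Otherwise, the last phase contains a request without an answer. This request does not expire, as that would end the phase. So there are only finitely many increments, and the priorities eventually coincide with the colors. As almost all requests in $w$ are answered, $\autb$ accepts by Remark~\ref{rem_parity}.
\qed
\end{proof}

\begin{lemma}
\label{lemma_sound}
If $\autb$ accepts $(w,z)$ and every phase has at most $b$ positions of priority~$K+1$, where $b \in \nats$, then $w$ has cost at most~$b$.
\end{lemma}

\begin{proof}
Every increment that does not end a phase has priority~$K+1$. If there are infinitely many phases, then almost all of them end with priority~$K+2$, since $\autb$ accepts. So almost all requests are answered within their phase, and thus with cost at most~$b$. Otherwise, the last phase contains at most $b$ increments, and the priorities eventually coincide with the colors. By Remark~\ref{rem_parity}, almost all requests are answered, and after the last increment all answers have cost~$0$.
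\qed
\end{proof}

\section{Constant Lookahead Suffices}
\label{sec_constant}

Let $d = 2^{\size{S \times C \times S}} = 2^{n^2k^2(k+3)}$. This section is devoted to the following dichotomy.

\begin{theorem}
\label{thm_lookahead}
Exactly one of the following holds.
\begin{enumerate}
\item Player~$I$ wins $\delaygame{L(\aut)}$ for every delay function~$f$.
\item Player~$O$ wins $\delaygame{L(\aut)}$ for every delay function~$f$ with $f(0) \ge 2d$, with a strategy of cost at most $(nkd+2)d$.
\end{enumerate}
\end{theorem}

The \emph{profile}~$P(u)$ of $u \in \SigmaI^+$ is the set of all $(s,c,s') \in S \times C \times S$ such that, for some $v \in \SigmaO^{\size{u}}$ and $z \in \set{0,1}^{\size{u}}$, the run of $\autb$ on $(u,v,z)$ from $s$ ends in $s'$ and has largest priority~$c$. Profiles compose:
\begin{equation}
\label{eq_compose}
P(uu') = \set{(s,\max\set{c,c'},s'') \mid (s,c,s') \in P(u) \text{ and } (s',c',s'') \in P(u') \text{ for some } s'}.
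\end{equation}
Let $\R = \set{P(u) \mid u \in \SigmaI^d}$. Profiles are non-empty, so there are fewer than $d$ of them. Hence, every $u \in \SigmaI^d$ can be written as $xyx'$ with non-empty $x,y$ and $P(x) = P(xy)$. By~\eqref{eq_compose}, all words~$xy^hx'$ have the same profile. Thus, \emph{every element of $\R$ is the profile of arbitrarily long words}.

In the parity game~$\game$, Player~$I$ picks profiles~$P_0,P_1,P_2,\ldots \in \R$. Once she has seen $P_{i+1}$, Player~$O$ picks a triple~$(s_i,c_i,s_{i+1}) \in P_i$. Formally, the vertices and moves are as follows, where $s,s' \in S$, $c \in C$, and $P,P' \in \R$.
\begin{itemize}
\item From the initial vertex, Player~$I$ moves to any $(s_0,P,P')$.
\item From $(s,P,P')$, Player~$O$ moves to any $(c,s',P')$ with $(s,c,s') \in P$. There is such a move, as $\autb$ is complete.
\item From $(c,s,P)$, Player~$I$ moves to any $(s,P,P')$.
\end{itemize}
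A vertex~$(c,s,P)$ has priority~$c$ and all other vertices have priority~$0$. So Player~$O$ wins a play if, and only if, $\limsup_i c_i$ is even. By Proposition~\ref{prop_parity}, Theorem~\ref{thm_lookahead} follows from the next two lemmas.

\begin{lemma}
\label{lemma_I}
If Player~$I$ wins $\game$, then he wins $\delaygame{L(\aut)}$ for every~$f$.
\end{lemma}

\begin{proof}
Player~$I$ maintains a play of $\game$ that follows his winning strategy. For each profile~$P_i$ that the strategy picks, he fixes a word~$u_i$ with $P(u_i) = P_i$, and in the delay game he spells out $u_0u_1u_2\cdots$. He takes $u_{i+1}$ so long that $u_0\cdots u_{i+1}$ has enough letters for the first $\size{u_0\cdots u_i}$ rounds.

Suppose the play of $\game$ has reached $(s_i,P_i,P_{i+1})$, as it has for $i = 0$ after the first move. Then he can continue the delay game until $\size{u_0\cdots u_i}$ rounds are complete. This determines the outcome~$w$, and therefore the sequence~$z_w$ of Lemma~\ref{lemma_online}, at all positions of $u_i$. On these positions, the run of $\autb$ on $(w,z_w)$ leads from $s_i$ to some state~$s_{i+1}$, with some largest priority~$c_i$. As $(s_i,c_i,s_{i+1}) \in P_i$, he can record this triple as the move of Player~$O$ in $\game$. His strategy replies with $P_{i+2}$, and the play has reached $(s_{i+1},P_{i+1},P_{i+2})$.

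He wins the resulting play of $\game$, so $\limsup_i c_i$ is odd and $\autb$ rejects $(w,z_w)$. By Lemma~\ref{lemma_online}, $w \notin L(\aut)$.
\qed
\end{proof}

\begin{lemma}
\label{lemma_O}
If Player~$O$ wins $\game$ and $f(0) \ge 2d$, then she wins $\delaygame{L(\aut)}$ with a strategy of cost at most $(nkd+2)d$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a positional winning strategy for her in $\game$. She splits the input into blocks~$u_0,u_1,u_2,\ldots$ of length~$d$ and treats the profiles~$P_i = P(u_i)$ as the moves of Player~$I$ in $\game$. In round~$i \cdot d$ she has seen at least $(i+2)d$ letters, so she knows $u_i$ and $u_{i+1}$. At the vertex~$(s_i,P_i,P_{i+1})$, the strategy~$\sigma$ picks some $(s_i,c_i,s_{i+1}) \in P(u_i)$. She chooses words~$v_i$ and $z_i$ witnessing this membership and plays $v_i$ in this round and the next $d-1$ rounds. Let $w$ be the outcome and $z = z_0z_1z_2\cdots$. As $\limsup_i c_i$ is even, $\autb$ accepts $(w,z)$.

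Fix a phase of $(w,z)$. Call a block \emph{inner} if it lies in this phase and does not contain its last position (if there is one). The inner blocks are consecutive and satisfy $c_i \le K+1$, and at most two other blocks meet the phase. If priority~$K+1$ occurs in an inner block~$u_i$, then the play of $\game$ visits $(K+1,s_{i+1},P_{i+1})$. No two such blocks yield the same vertex. Otherwise, the play would contain a cycle whose largest priority is the odd number~$K+1$, and Player~$I$ could beat the positional strategy~$\sigma$ by repeating this cycle forever. There are at most $nkd$ vertices of priority~$K+1$. So the phase has at most $(nkd+2)d$ positions of priority~$K+1$, and Lemma~\ref{lemma_sound} applies.
\qed
\end{proof}

We recover the bounds of~\cite{Zim17} in their original form.

\begin{corollary}
Let $f$ be constant with $f(0) = 2^{2n^4k^2+1}$. If Player~$I$ wins $\delaygame{L(\aut)}$, then he wins for every delay function. If Player~$O$ wins for some delay function, then she wins $\delaygame{L(\aut)}$ with a strategy of cost at most $n^3k^22^{2n^7k^4+3}$.
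\end{corollary}

\begin{proof}
For $n = 1$, either $L(\aut)$ is empty or every word has cost~$0$. For $n \ge 2$, we have $k+3 \le n+3 \le 2n^2$. Hence, $2d \le f(0)$ and $(nkd+2)d \le 3nk \cdot 2^{4n^4k^2} \le n^3k^22^{2n^7k^4+3}$. Now apply Theorem~\ref{thm_lookahead}.
\qed
\end{proof}

By the second part of Proposition~\ref{prop_lower}, exponential lookahead is also necessary in general.

\section{Determining the Winner}
\label{sec_solution}

The game~$\game$ also provides the algorithm.

\begin{theorem}
\label{thm_complexity}
It is $\exptime$-complete to decide, given a parity automaton with costs~$\aut$, whether Player~$O$ wins $\delaygame{L(\aut)}$ for some~$f$.
\end{theorem}

\begin{proof}
Hardness follows from the first part of Proposition~\ref{prop_lower}. For membership, Lemmas~\ref{lemma_I} and~\ref{lemma_O} show that it suffices to construct and solve~$\game$. The profiles of single letters are read off $\autb$. By~\eqref{eq_compose}, the profiles of words of length~$\ell+1$ are obtained by composing those of words of length~$\ell$ with those of letters. This yields $\R$ in $d$ steps, each taking time polynomial in $d$ and the size of the input. The game~$\game$ has $\bigo(nk^2d^2)$ vertices and at most $k+4$ priorities. By Proposition~\ref{prop_parity}, it can be solved in time~$2^{\bigo(n^2k^4)}$.
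\qed
\end{proof}

This completes the proof of Zimmermann's theorem. As a by-product, the costs can be eliminated in polynomial time without changing the amount of lookahead. In $\delaygame{L(\autb)}$, Player~$O$ picks the extra bit together with her letter.

\begin{proposition}
\label{prop_same}
For every constant~$f$, Player~$O$ wins $\delaygame{L(\aut)}$ if, and only if, she wins $\delaygame{L(\autb)}$.
\end{proposition}

\begin{proof}
From left to right, she adds the bits of Lemma~\ref{lemma_online} to her moves. For the converse, view $\delaygame{L(\autb)}$ as a finite parity game. A vertex stores whose turn it is, the state of $\autb$, and the at most $f(0)$ unprocessed input letters. A vertex reached by a move of Player~$O$ also stores the priority of the transition just taken and has this priority, while all other vertices have priority~$0$. As in Lemma~\ref{lemma_O}, a positional winning strategy never repeats a vertex of priority~$K+1$ within a phase. By Lemma~\ref{lemma_sound}, she wins $\delaygame{L(\aut)}$ by following this strategy and keeping the bits to herself.
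\qed
\end{proof}

\section{Conclusion}
\label{sec_conc}

We have derived the upper bounds for delay games with parity conditions with costs from a single ordinary parity game. The costs are handled by two short lemmas about individual words and by one cycle argument. Proposition~\ref{prop_same} explains why they affect neither the complexity nor the order of magnitude of the lookahead: for every constant delay function, the game has the same winner as a game given by a parity automaton with $nk$ states. We have not addressed the further results of~\cite{Zim17} on Streett conditions and on trading lookahead for costs. In particular, $\autb$ preserves the winner but does not record the optimal cost.

\end{document}
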